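\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\PM}{\Pi^{\mathrm M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\TV}{TV}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title{The optimal modulus of continuity of one dimensional martingale couplings}
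\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strassen's theorem provides a martingale coupling between any two probability measures on the real line in the convex order. We determine how regularly this coupling can be chosen as a function of its marginals. When marginals carried by a compact interval move by $\eps$ in the Wasserstein distance $\W_1$, the best possible bound on the displacement of the coupling is of order $\eps\log(1/\eps)$. We prove the upper bound for all the shadow couplings of Beiglb\"ock and Juillet, and so for the left-curtain coupling. For the sunset coupling it holds in adapted Wasserstein distance and extends to any finite number of marginals. It requires neither irreducibility nor regularity, and a moment of order $p>1$ can replace the compact support. The lower bound applies to every rule which assigns a martingale coupling to each pair of marginals. In particular the Hoeffding-Fr\'echet coupling has no Lipschitz martingale counterpart. Finally, we show that the logarithm cannot be detected on two pairs of marginals alone: these always admit martingale couplings at distance at most $12\eps$ from each other.
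\end{abstract}

\section{Introduction}

Let $\mu,\nu$ belong to the set $\mathcal P_1(\R)$ of probability measures on $\R$ with a finite first moment. We write $\Pi(\mu,\nu)$ for the set of their couplings, $\pi_x$ for the law of the second coordinate under $\pi\in\Pi(\mu,\nu)$ given that the first one equals $x$, and
\[
\PM(\mu,\nu)=\Big\{M\in\Pi(\mu,\nu)\ \Big|\ \int_\R y\,M_x(dy)=x\ \text{ for $\mu$-almost all }x\Big\}.
\]
By Strassen's theorem \cite{St65}, this set is nonempty exactly when $\mu\le_{cx}\nu$, meaning that $\mu(\varphi)\le\nu(\varphi)$ for all convex $\varphi$, where $\mu(\varphi)=\int\varphi\,d\mu$. Let $\C$ be the set of such pairs and $\C(J)$ the set of those carried by an interval $J$. We call \emph{selection} any map $\M$, measurable or not, with $\M(\mu,\nu)\in\PM(\mu,\nu)$ for all $(\mu,\nu)\in\C$. Our problem is to find the best modulus of continuity that a selection can have.

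The problem comes from robust finance. There the marginals are read from call prices, necessarily with some error, and a selection is a calibration procedure. Its modulus of continuity says how this error spreads to the prices of exotic options. The martingale optimal transport problem of Beiglb\"ock, Henry-Labord\`ere and Penkner \cite{BeHePe13} optimises such prices over $\PM(\mu,\nu)$. Backhoff-Veraguas and Pammer \cite{BaPa22} and Wiesel \cite{Wi23} proved that its value is continuous in the marginals. Beiglb\"ock, Jourdain, Margheriti and Pammer \cite{BJMP22} proved that every martingale coupling can be approximated along converging marginals. These results give no rate, and they fail in higher dimension \cite{BrJu22}, even for irreducible pairs \cite{BHP26}. Rates are known under further assumptions. Guo and Ob\l\'oj \cite{GuOb19} treat the value of a relaxed problem for smooth payoffs. Mattesini and Wiesel \cite{MaWi26} obtain the exponent $1/2$ for the value in any dimension, for compactly supported pairs having a martingale coupling whose density with respect to $\mu\otimes\nu$ is bounded above and away from zero.

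For $\rho\ge1$, let $\W_\rho$ be the Wasserstein distance, built on $\R^2$ from the cost $|x-x'|^\rho+|y-y'|^\rho$. The adapted Wasserstein distance between $\pi\in\Pi(\mu,\nu)$ and $\pi'\in\Pi(\mu',\nu')$ is given by
\[
\AW_\rho^\rho(\pi,\pi')=\inf_{\chi\in\Pi(\mu,\mu')}\int_{\R^2}\big(|x-x'|^\rho+\W_\rho^\rho(\pi_x,\pi'_{x'})\big)\,\chi(dx,dx').
\]
It dominates $\W_\rho$, and it also controls hedging and optimal stopping problems \cite{BBBE20}. We measure the distance between two pairs of marginals by
\begin{equation}\label{eq:eps}
\eps=\W_1(\mu,\mu')+\W_1(\nu,\nu').
\end{equation}
Without the martingale constraint our problem is immediate, since the Hoeffding-Fr\'echet (comonotone) couplings of the two pairs are at $\W_1$-distance exactly $\eps$.

Several works have looked for a martingale coupling with comparable properties. Beiglb\"ock and Juillet introduced the left-curtain coupling \cite{BeJu16}, which solves the martingale transport problem under the martingale Spence-Mirrlees condition \cite{HeTo16}. They later placed it in the family of shadow couplings \cite{BeJu21}. Juillet \cite{Ju16} showed that the left-curtain coupling is continuous in its marginals, and Lipschitz for a weaker semimetric but not for $\W_1$. Jourdain and Pammer \cite{JoPa24} established qualitative stability of shadow couplings. Jourdain and Margheriti \cite{JoMa20} built another family, whose elements satisfy
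\begin{equation}\label{eq:MWI}
\int_{\R^2}|y-x|\,M(dx,dy)\le2\W_1(\mu,\nu).
\end{equation}
This is a Lipschitz estimate at the pairs $(\mu,\mu)$. In \cite{JoMa21}, which is our starting point, they relate this family to Wiesel's martingale rearrangements of the Hoeffding-Fr\'echet coupling. They also prove that one of its elements, the inverse transform martingale coupling, is stable in $\AW_\rho$ under a condition on the atoms of the first marginals, and that it can be unstable otherwise. To our knowledge it was not known whether a Lipschitz selection exists, nor what the modulus of continuity in $\W_1$ of any of these couplings is.

Fix a nondegenerate compact interval $J$. Let $\omega_\M(\eps)$ be the supremum of $\W_1(\M(\mu,\nu),\M(\mu',\nu'))$ over pairs in $\C(J)$ at distance at most $\eps$. Our main result is that, for constants $0<c<C$ and all small $\eps$,
\begin{equation}\label{eq:main}
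c\,\eps\log\frac1\eps\ \le\ \inf_{\M}\,\omega_\M(\eps)\ \le\ C\,\eps\log\frac1\eps.
\end{equation}
The left-curtain coupling achieves the upper bound for all $\eps$ at once. So does the sunset coupling of \cite{BeJu21}, even when $\W_1$ is replaced by $\AW_1$. For $\rho>1$ the same couplings achieve the optimal order in $\W_\rho$ and $\AW_\rho$ respectively, which is $\eps^{1/\rho}$.

In Section \ref{sec:upper} we prove the upper bound, for all shadow couplings and all marginals in $\mathcal P_1(\R)$. We expand the coupling along a basis of hat functions adapted to it, and the logarithm appears as a sum over nested intervals. In Section \ref{sec:lower} we prove the lower bound. It follows from the divergence theorem, applied to a family of marginals which oscillate at many scales.

In Section \ref{sec:family} we return to the family of Jourdain and Margheriti. The inverse transform martingale coupling turns out to be no better than $1/2$-H\"older. On the other hand, other elements of the family extend \eqref{eq:MWI} to two arbitrary pairs, with no logarithm. Section \ref{sec:several} treats several marginals and higher dimension.

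We end with the standard facts used below. For a finite signed measure $\eta$ we set $F_\eta(x)=\eta((-\infty,x])$, and $F_\eta^{-1}$ is the quantile function when $\eta$ is a probability measure.
\begin{enumerate}[(1)]
\item We have $\W_1(\eta,\eta')=\int_0^1|F_\eta^{-1}-F_{\eta'}^{-1}|=\int_\R|F_\eta-F_{\eta'}|$. The last formula also defines $\W_1$ for finite measures of equal mass. If $\eta$ and $\eta'$ are stochastically ordered, $\W_1(\eta,\eta')$ is the distance between their means.
\item On $\R$ and on $\R^2$, $\W_1(\eta,\eta')$ is the supremum of $\eta(c)-\eta'(c)$ over $1$-Lipschitz functions $c$.
\item The comonotone coupling is optimal for every convex function of $y-y'$. Hence, for $\delta\ge0$,
\[
\Delta_\delta(\eta,\eta'):=\int_0^1\big(|F_\eta^{-1}(v)-F_{\eta'}^{-1}(v)|-\delta\big)^+dv
\]
is jointly convex under mixtures. Moreover $\W_1\le\Delta_\delta+\delta$.
\item We have $\mu\le_{cx}\nu$ iff $\int_0^u(F_\mu^{-1}-F_\nu^{-1})\ge0$ for all $u\in[0,1]$, with equality at $u=1$.
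\end{enumerate}

\section{Stability of the shadow couplings}\label{sec:upper}

\subsection{Shadows and lifted couplings}

We use three published results. Let $\eta$ be a finite measure on $\R$ for which some measure $\zeta$ satisfies $\eta\le_{cx}\zeta\le\nu$. By \cite[Lemma 4.6]{BeJu16}, there is a least such $\zeta$ for the convex order. It is called the shadow of $\eta$ in $\nu$ and denoted by $S^\nu(\eta)$. By \cite[Theorem 2.31]{Ju16}, if $\eta$ and $\eta'$ have the same mass and both shadows exist, then
\begin{equation}\label{eq:juillet}
\W_1\big(S^\nu(\eta),S^{\nu'}(\eta')\big)\le\W_1(\eta,\eta')+2\W_1(\nu,\nu').
\end{equation}

A \emph{lift} of $\mu$ is a probability kernel $(\mu_u)_{u\in(0,1)}$ such that $\int_0^1\mu_u\,du=\mu$. We set $\mu_{[0,u]}=\int_0^u\mu_s\,ds$. By \cite[Theorem 1.1]{BeJu21}, for $(\mu,\nu)\in\C$ and any lift of $\mu$, there is exactly one law of a triple $(U,X,Y)$ such that:
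\begin{enumerate}[(a)]
\item $U$ is uniform on $(0,1)$, $X$ has law $\mu_u$ given $U=u$, $Y$ has law $\nu$, and $\E[Y\mid U,X]=X$;
\item $\mathbb P(U\le u,\,Y\in\cdot\,)=S^\nu(\mu_{[0,u]})$ for all $u\in[0,1]$.
\end{enumerate}
The law of $(X,Y)$ is the associated shadow coupling. The lift $\mu_u=\delta_{F_\mu^{-1}(u)}$ gives the left-curtain coupling $M^{lc}(\mu,\nu)$, and the lift $\mu_u=\mu$ gives the sunset coupling $M^{sun}(\mu,\nu)$. For almost all $(u,v)\in(0,1)^2$ we put
\[
q(u,v)=F_{\mu_u}^{-1}(v),\qquad m(u,v)=\text{the law of $Y$ given $U=u$ and $X=q(u,v)$}.
\]
Double integrals without a domain are taken over $(0,1)^2$ with respect to the Lebesgue measure. For $R>0$ we write $\tau_R(\nu)=\int(|y|-R)^+\,\nu(dy)$.

\subsection{The stability estimate}

\begin{theorem}\label{thm:upper}
Let $(\mu,\nu),(\mu',\nu')\in\C$, let $(\mu_u)$ and $(\mu'_u)$ be lifts of $\mu$ and $\mu'$, and let $m$ and $m'$ be the corresponding kernels. Set $\widehat\eps=\int_0^1\W_1(\mu_u,\mu'_u)\,du+\W_1(\nu,\nu')$. Then for all $0<\delta\le R$,
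\begin{equation}\label{eq:upper}
\iint\Delta_\delta(m,m')\le\Big(8+2\log\frac R\delta\Big)\widehat\eps+\tau_R(\nu)+\tau_R(\nu').
\end{equation}
Moreover, for all $(u,v)$ and $(u,v')$ in a subset of $(0,1)^2$ of full measure,
\begin{equation}\label{eq:isometry}
\W_1\big(m(u,v),m(u,v')\big)=|q(u,v)-q(u,v')|.
\end{equation}
\end{theorem}

For the left-curtain and sunset lifts, $\widehat\eps$ equals the distance $\eps$ of \eqref{eq:eps}. This gives the upper bound in \eqref{eq:main}.

\begin{corollary}\label{cor:upper}
Let $(\mu,\nu),(\mu',\nu')\in\C$ be at distance $\eps>0$. Let $d_\rho$ stand for either of
\[
\AW_\rho\big(M^{sun}(\mu,\nu),M^{sun}(\mu',\nu')\big)\quad\text{and}\quad\W_\rho\big(M^{lc}(\mu,\nu),M^{lc}(\mu',\nu')\big).
\]
\begin{enumerate}[(i)]
\item For every $R>0$,
\begin{equation}\label{eq:cor}
d_1\le\Big(10+2\log^+\frac R\eps\Big)\eps+\tau_R(\nu)+\tau_R(\nu').
\end{equation}
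\item If $p>1$ and the moments of order $p$ of $\nu$ and $\nu'$ are at most $L^p$, then
\[
d_1\le\Big(12+\frac{2p}{p-1}\log^+\frac L\eps\Big)\eps.
\]
\item If $\rho>1$ and $\nu,\nu'$ are carried by $[-R,R]$, then
\[
d_\rho^\rho\le\Big(1+8\rho+\frac{2\rho}{\rho-1}\Big)(2R)^{\rho-1}\eps.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
By (i), the sunset coupling is $\AW_1$-continuous on all of $\C$, with no condition on atoms. By (4), averaging both quantile functions over $n$ equal cells preserves the convex order. On a compact interval, this discretisation therefore computes $M^{sun}$ and $M^{lc}$ with an error $O(n^{-1}\log n)$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:upper}]
Coupling $q(u,v)$ with $q'(u,v)$, and $m(u,v)$ optimally with $m'(u,v)$, we get
\begin{equation}\label{eq:drho}
d_\rho^\rho\le\iint\big(|q-q'|^\rho+\W_\rho^\rho(m,m')\big)
\end{equation}
for the left-curtain coupling. For the sunset coupling $U$ and $X$ are independent, so that $M^{sun}_{F_\mu^{-1}(v)}=\int_0^1m(u,v)\,du$. We obtain \eqref{eq:drho} again by taking the comonotone coupling $\chi$ in the definition of $\AW_\rho$ and using the convexity of $\W_\rho^\rho$. In both cases $\iint|q-q'|\le\eps$.

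Now (i) follows from \eqref{eq:upper} with $\delta=\eps\wedge R$ and from $\W_1\le\Delta_\delta+\delta$. For (ii) we use $\tau_R\le L^pR^{1-p}$ and take $R=L(L/\eps)^{1/(p-1)}$. For (iii), note that $|t|^\rho=\rho(\rho-1)\int_0^{2R}(|t|-\delta)^+\delta^{\rho-2}d\delta$ when $|t|\le2R$. Hence \eqref{eq:upper}, applied with $2R$ in place of $R$, gives
\[
\iint\W_\rho^\rho(m,m')\le\rho(\rho-1)\eps\int_0^{2R}\Big(8+2\log\frac{2R}\delta\Big)\delta^{\rho-2}d\delta=\Big(8\rho+\frac{2\rho}{\rho-1}\Big)(2R)^{\rho-1}\eps.
\]
It remains to add $\iint|q-q'|^\rho\le(2R)^{\rho-1}\eps$.
\end{proof}

\subsection{Finitely supported marginals}

Suppose that $\mu$ and $\nu$ are carried by $G=\{z_0<\dots<z_n\}$ with $n\ge2$. Let $H\subset G$ contain $z_0$ and $z_n$. For a function $\varphi$, let $\varphi^H$ be its piecewise affine interpolation at the points of $H$. For $x\in[z_0,z_n]$, define the probability measure $\Dil_H(x)$ by $\Dil_H(x)(\varphi)=\varphi^H(x)$. It has mean $x$ and is carried by the nearest points of $H$ on each side of $x$. It increases with $x$ in the stochastic order, so
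\begin{equation}\label{eq:dil}
\W_1(\Dil_H(x),\Dil_H(x'))=|x-x'|.
\end{equation}

An \emph{order} is an enumeration $z^1,\dots,z^{n-1}$ of $G\setminus\{z_0,z_n\}$. Given an order, let $H_k=G\setminus\{z^1,\dots,z^k\}$, and let $a_k<z^k<b_k$ be the neighbours of $z^k$ in $H_k$. Let $T_k$ be the hat function which equals $1$ at $z^k$, vanishes outside $(a_k,b_k)$, and is affine on $[a_k,z^k]$ and $[z^k,b_k]$. Finally let
\[
e_k=\Dil_{H_k}(z^k)-\delta_{z^k}.
\]
Since $\varphi^{H_k}-\varphi^{H_{k-1}}=e_k(\varphi)T_k$, we have the Faber-Schauder expansion
\begin{equation}\label{eq:schauder}
\Dil_{H_k}(x)=\delta_x+\sum_{l\le k}T_l(x)\,e_l,\qquad x\in G.
\end{equation}
With $k=n-1$, this shows that the $T_l$ and the affine functions span all functions on $G$. If $l<k$, then $T_k$ is affine on $[a_l,b_l]$. If $l>k$, then $T_k$ vanishes at $a_l$, $z^l$ and $b_l$. Therefore
\begin{equation}\label{eq:biorth}
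e_l(T_k)=-\1_{\{k=l\}}.
\end{equation}
We call the order \emph{admissible} for $(\mu_u)$ and $\nu$ if there exist $0\le r_1\le\dots\le r_{n-1}\le1$ such that
\begin{equation}\label{eq:adm}
\mu_{[0,r_k]}(T_k)=\nu(T_k),\qquad1\le k\le n-1.
\end{equation}

The first lemma is the finite form of the barrier description of shadow couplings in \cite{BeJu21}. The point $z^k$ receives mass until the label $u$ reaches $r_k$, and is then full.

\begin{lemma}\label{lem:finite}
There exists an admissible order. For any admissible order and any $(r_k)$ satisfying \eqref{eq:adm}, we have almost everywhere
\[
m(u,v)=\Dil_{H(u)}(q(u,v)),\qquad\text{where }H(u)=G\setminus\{z^k\mid r_k\le u\}.
\]
\end{lemma}

\begin{proof}
For an interior point $z$ of $H$, let $T^H_z=(\1_{\{z\}})^H$. We remove points from $H$ one at a time while increasing a number $r$, in such a way that
\begin{equation}\label{eq:invariant}
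\mu_{[0,r]}(T^H_z)\le\nu(T^H_z)\quad\text{for all interior points $z$ of $H$}.
\end{equation}
This holds for $H=G$ and $r=0$. Given $H$, increase $r$ to the largest value in $[0,1]$ for which \eqref{eq:invariant} holds. If $r<1$, one of the inequalities is an equality, by continuity. If $r=1$, all of them are. Indeed, the interpolation on $H$ of $y\mapsto(y-z_0)(z_n-y)$ is a combination of the $T^H_z$ with positive coefficients. It is concave, so its integral is at least as large under $\mu$ as under $\nu$.

Remove a point at which equality holds. The new hat functions are nonnegative combinations of the old ones, so \eqref{eq:invariant} is preserved. After $n-1$ steps we have an admissible order.

Now take any admissible order. Let $(U,X,Y)$ have law $du\,\mu_u(dx)\,\Dil_{H(u)}(x)(dy)$. We check (a) and (b). By \eqref{eq:schauder}, the law of $Y$ is
\[
\mu+\sum_l(\mu-\mu_{[0,r_l]})(T_l)\,e_l.
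\]
By \eqref{eq:biorth} and \eqref{eq:adm}, it agrees with $\nu$ on each $T_k$. It also agrees with $\nu$ on affine functions, so it equals $\nu$. This gives (a).

Fix $u$ and let $\zeta_u=\mathbb P(U\le u,Y\in\cdot\,)$, so that $\mu_{[0,u]}\le_{cx}\zeta_u\le\nu$. Let $\zeta$ be another measure with these two properties, let $\varphi$ be convex, and put $\bar\varphi=\varphi^{H(u)}$. Then $\bar\varphi$ is convex and $\bar\varphi\ge\varphi$ on $G$, with equality on $H(u)$. For $s\le u$ we have $H(s)\supset H(u)$, whence
\[
\zeta_u(\bar\varphi)=\mu_{[0,u]}(\bar\varphi)\le\zeta(\bar\varphi).
\]
For $s>u$ we have $H(s)\subset H(u)$, so $\nu-\zeta_u$ is carried by $H(u)$ and
\[
\zeta_u(\bar\varphi-\varphi)=\nu(\bar\varphi-\varphi)\ge\zeta(\bar\varphi-\varphi).
\]
Subtracting gives $\zeta_u(\varphi)\le\zeta(\varphi)$, which is (b).
\end{proof}

Fix $0<\delta\le R$. We compare kernels in a seminorm which ignores the scales below $\delta$ and the region beyond $R$. Let $\kappa=\delta^{-1}\1_{[-\delta/2,\delta/2]}$ and $\bar R=R+\delta/2$. For a finite signed measure $e$ of total mass zero, set
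\[
\|e\|=\int_{-\bar R}^{\bar R}|(F_e*\kappa)(y)|\,dy.
\]
For $\eta,\eta'\in\mathcal P_1(\R)$ we have
\begin{equation}\label{eq:seminorm}
\|\eta-\eta'\|\le\W_1(\eta,\eta')\qquad\text{and}\qquad\Delta_\delta(\eta,\eta')\le\|\eta-\eta'\|+\tau_R(\eta)+\tau_R(\eta').
\end{equation}
The first inequality is clear. For the second, convolution with $\kappa$ moves every quantile by at most $\delta/2$, so $\Delta_\delta(\eta,\eta')\le\int_\R|F_{\eta-\eta'}*\kappa|$. The part of this integral outside $[-\bar R,\bar R]$ is at most $\tau_{\bar R}(\eta*\kappa)+\tau_{\bar R}(\eta'*\kappa)\le\tau_R(\eta)+\tau_R(\eta')$.

The next lemma is the source of the logarithm. Its bound depends neither on $G$ nor on the order. We defer its proof to the end of the section.

\begin{lemma}\label{lem:sum}
For every order and every $z\notin G$,
\[
\sum_{k=1}^{n-1}\|e_k\|\,|T_k'(z)|\le7+2\log\frac R\delta.
\]
\end{lemma}

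\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $\Lambda=8+2\log(R/\delta)$. In the first two steps, all four marginals are carried by a finite set $G$. For $t\in[0,1]$ let
\[
\mu^t_u=(1-t)\mu_u+t\mu'_u\qquad\text{and}\qquad\nu^t=(1-t)\nu+t\nu'.
\]
The marginals $\int_0^1\mu^t_u\,du$ and $\nu^t$ are in the convex order. We denote by $q^t$ and $m^t$ the associated objects, and we consider the pseudometric $D(s,t)=\iint\|m^s-m^t\|$ on $[0,1]$.

\textbf{Step 1.} Suppose that the same order is admissible at $s$ and at $t$, with numbers $(r^s_k)$ and $(r^t_k)$. We show that
\begin{equation}\label{eq:local}
D(s,t)\le\Lambda\,\widehat\eps\,|t-s|.
\end{equation}
By Lemma \ref{lem:finite}, \eqref{eq:dil} and \eqref{eq:seminorm},
\[
D(s,t)\le\iint|q^t-q^s|+\int_0^1\!\!\int_\R\big\|\Dil_{H^t(u)}(x)-\Dil_{H^s(u)}(x)\big\|\,\mu^t_u(dx)\,du.
\]
The first term equals $\int_0^1\W_1(\mu^t_u,\mu^s_u)\,du\le\widehat\eps\,|t-s|$. By \eqref{eq:schauder},
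\[
\Dil_{H^t(u)}(x)-\Dil_{H^s(u)}(x)=\sum_k\big(\1_{\{r^t_k\le u\}}-\1_{\{r^s_k\le u\}}\big)T_k(x)\,e_k.
\]
Since $T_k\ge0$, the second term is at most $\sum_k\|e_k\|\,|\alpha_k|$, where
\[
\alpha_k=\mu^t_{[0,r^t_k]}(T_k)-\mu^t_{[0,r^s_k]}(T_k)=(\nu^t-\nu^s)(T_k)-\big(\mu^t_{[0,r^s_k]}-\mu^s_{[0,r^s_k]}\big)(T_k).
\]
Here we used \eqref{eq:adm} at $s$ and at $t$. Integrating by parts, we get
\[
|\alpha_k|\le|t-s|\int_\R|T_k'(z)|\,w(z)\,dz,\qquad w=|F_\nu-F_{\nu'}|+\int_0^1|F_{\mu_u}-F_{\mu'_u}|\,du.
\]
As $\int_\R w=\widehat\eps$, Lemma \ref{lem:sum} gives \eqref{eq:local}.

\textbf{Step 2.} The set of $t$ at which a given order is admissible is closed. Indeed, both sides of \eqref{eq:adm} are continuous in $(t,r_k)$, and $(r_k)$ ranges over a compact set. There are finitely many such sets, and they cover $[0,1]$ by Lemma \ref{lem:finite}. Hence each $t$ has a neighbourhood in which every $s$ shares an admissible order with $t$.

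Let $t^*$ be the supremum of the $t$ such that $D(0,t)\le\Lambda\widehat\eps\,t$. Applying \eqref{eq:local} around $t^*$ shows first that $t^*$ satisfies this inequality, then that $t^*=1$. Thus $\iint\|m-m'\|\le\Lambda\widehat\eps$. Since $\iint m=\nu$ and $\iint m'=\nu'$, \eqref{eq:upper} follows from \eqref{eq:seminorm}. The identity \eqref{eq:isometry} follows from \eqref{eq:dil}.

\textbf{Step 3.} We turn to general marginals. Let $(U,X,Y)$ satisfy (a). Take increasing sequences of finite $\sigma$-fields $\mathcal G_n\subset\mathcal H_n$ which generate $\sigma(X)$ and $\sigma(X,Y)$ respectively. Put $X^n=\E[X\mid\mathcal G_n]$ and $Y^n=\E[Y\mid\mathcal H_n]$. Then $\E[Y^n\mid\mathcal G_n]=X^n$, and $(X^n,Y^n)\to(X,Y)$ in $L^1$. Let $\mu^n_u$ be the law of $X^n$ given $U=u$ and $\nu^n$ the law of $Y^n$. These are finitely supported data in the convex order, with
\[
\int_0^1\W_1(\mu^n_u,\mu_u)\,du+\W_1(\nu^n,\nu)\to0\qquad\text{and}\qquad\tau_R(\nu^n)\le\tau_R(\nu).
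\]
By Step 2, the associated kernels satisfy $\limsup_{n,k\to\infty}\iint\W_1(m^n,m^k)\le\delta+2\tau_R(\nu)$ for all $0<\delta\le R$. So they form a Cauchy sequence in the complete space $L^1((0,1)^2;(\mathcal P_1(\R),\W_1))$. Let $m^\infty$ be the limit.

Along a subsequence, $(q^n,m^n)\to(q,m^\infty)$ almost everywhere. Therefore $m^\infty$ has mean $q$ and satisfies \eqref{eq:isometry}. By \eqref{eq:juillet}, for all $u\in[0,1]$,
\[
\int_0^u\!\!\int_0^1m^\infty(s,v)\,dv\,ds=\lim_{n\to\infty}S^{\nu^n}(\mu^n_{[0,u]})=S^\nu(\mu_{[0,u]}),
\]
and for $u=1$ this measure is $\nu$. Let $(\tilde U,\tilde V)$ be uniform on $(0,1)^2$, let $\tilde X=q(\tilde U,\tilde V)$, and let $\tilde Y$ have conditional law $m^\infty(\tilde U,\tilde V)$. Then $(\tilde U,\tilde X,\tilde Y)$ satisfies (a) and (b). By \eqref{eq:isometry}, $m^\infty(u,\cdot)$ is almost everywhere constant on each interval where $q(u,\cdot)$ is constant. So $m^\infty(\tilde U,\tilde V)$ is also the law of $\tilde Y$ given $(\tilde U,\tilde X)$, and uniqueness gives $m^\infty=m$.

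We approximate the second set of data in the same way. Since $\Delta_\delta$ is $1$-Lipschitz for $\W_1$ in each argument, \eqref{eq:upper} passes to the limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
Let $A_k=[a_k,z^k)$, $B_k=[z^k,b_k)$ and $I_k=A_k\cup B_k$, and write $|\cdot|$ for length. Almost everywhere,
\[
T_k'=\frac{\1_{A_k}}{|A_k|}-\frac{\1_{B_k}}{|B_k|}\qquad\text{and}\qquad F_{e_k}=\frac{|A_k||B_k|}{|I_k|}\,T_k'.
\]
So $\|e_k\|=|A_k||B_k|N_k/|I_k|$ with $N_k=\int_{-\bar R}^{\bar R}|T_k'*\kappa|$. Let $\sigma$ be the measure with density $\1_{[-\bar R,\bar R]}*\kappa$, whose mass is $2\bar R$. We claim that
\begin{equation}\label{eq:Nk}
N_k\le\min\Big\{2,\ \frac{|I_k|}\delta,\ \frac{\sigma(A_k)}{|A_k|}+\frac{\sigma(B_k)}{|B_k|}\Big\}.
\end{equation}
The first and third bounds follow from $|T_k'*\kappa|\le|T_k'|*\kappa$. The second follows from $T_k'*\kappa=\delta^{-1}(T_k(\cdot+\delta/2)-T_k(\cdot-\delta/2))$ and $\int T_k=|I_k|/2$.

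We may assume $z\in(z_0,z_n)$. Let $J_0$ be the cell of $G$ containing $z$. The intervals $I_k$ which contain $z$, listed by increasing $k$, form a chain $J_1\subset J_2\subset\cdots$. If $J_i=I_k$, then $J_{i-1}$ is the one of $A_k$ and $B_k$ which contains $z$. With $\ell_i=|J_i|$, the corresponding term of the sum is therefore
\[
\|e_k\|\,|T_k'(z)|=\frac{\ell_i-\ell_{i-1}}{\ell_i}\,N_k.
\]
By the first two bounds in \eqref{eq:Nk}, the terms with $\ell_i\le2\bar R$ add up to at most
\[
\int_0^{2\bar R}\min\Big\{\frac2s,\frac1\delta\Big\}\,ds=2+2\log\frac{\bar R}\delta.
\]
At most one term has $\ell_{i-1}\le2\bar R<\ell_i$, and it is at most $2$. By the third bound, each term with $\ell_{i-1}>2\bar R$ is at most
\[
2\bar R\Big(\frac1{\ell_{i-1}}-\frac1{\ell_i}\Big)+\frac{\sigma(J_i\setminus J_{i-1})}{2\bar R},
\]
so these terms add up to at most $2$. We conclude with $\bar R\le3R/2$ and $2\log(3/2)\le1$.
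\end{proof}

\section{A lower bound for every selection of martingale couplings}\label{sec:lower}

For $\rho>1$, two pairs are enough to show that Corollary \ref{cor:upper}(iii) is of optimal order. The same power appears in the martingale Wasserstein inequality of \cite{JoMa22}.

\begin{example}
Let $\eps\in(0,1)$, $\nu=\frac12(\delta_{-1}+\delta_1)$ and $\mu=\frac12(\delta_{-1+\eps}+\delta_{1-\eps})$, so that $\W_\rho(\mu,\nu)=\eps$ for all $\rho\ge1$. The only element $M$ of $\PM(\mu,\nu)$ gives mass $\eps/2$ to $\{|y-x|\ge1\}$. The only element $M'$ of $\PM(\nu,\nu)$ is carried by the diagonal. Hence $\W_\rho^\rho(M,M')\ge2^{-\rho}\eps$.
\end{example}

For $\rho=1$, Proposition \ref{prop:two} below shows that no example with two pairs can produce the logarithm. We have to use the selection on a large family of marginals.

\begin{theorem}\label{thm:lower}
Let $\M$ be any selection and $0<\eps\le2^{-26}$. There exist $(\mu,\nu),(\mu,\nu')\in\C([-1,2])$ such that $\W_1(\nu,\nu')=\eps$ and
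\[
\W_1\big(\M(\mu,\nu),\M(\mu,\nu')\big)\ge\frac1{30000}\,\eps\log\frac1\eps.
\]
\end{theorem}

An affine change of variables gives the lower bound in \eqref{eq:main}, and the same bound holds for $\AW_1\ge\W_1$. Dilating the interval also shows that no selection is uniformly continuous on $\C$, so that the dependence on $R$ in \eqref{eq:cor} cannot be removed. The obstruction is present near every pair.

\begin{corollary}\label{cor:nowhere}
No selection is Lipschitz for $\W_1$ on a nonempty open subset of $\C$.
\end{corollary}

The idea of the proof is the following. The difference of the marginals is the second derivative of a nonnegative function, to which each jump of the martingale contributes a nonnegative amount. Long jumps can produce little oscillation at short wavelengths. So a selection has to respond to an oscillation of wavelength $2^{-j}$ through jumps of length $O(2^{-j})$. We show that these responses add up, over all $j$, in the response to a single localised perturbation. Averaging the derivative of a Lipschitz map in order to reach a linear obstruction is an idea going back to Lindenstrauss \cite{Li64}. Here it takes the following form, where $B$ is the closed unit ball of $(\R^K,|\cdot|_1)$.

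\begin{lemma}\label{lem:div}
Let $h$ be an $\R^K$-valued $C^1$ map defined near $B$ such that $|h(\xi)-\xi|_1\le1/2$ on $B$. Then $\max_B\operatorname{div}h\ge K/2$.
\end{lemma}
\begin{proof}
On the facets of $B$, the outer unit normal is $\mathbf n=K^{-1/2}(\operatorname{sign}\xi_j)_j$. Hence $\xi\cdot\mathbf n=K^{-1/2}$ and $h(\xi)\cdot\mathbf n\ge\frac12\,\xi\cdot\mathbf n$. The divergence theorem gives $\int_B\operatorname{div}h\ge\frac K2\operatorname{Vol}(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $K$ be the largest integer such that $768\cdot8^K\eps\le1$. As $\eps\le2^{-26}$, we have $K\ge\frac16\log_2(1/\eps)$. Put $n=2^{K+2}$ and $\eta=n\eps$, so that $12n^2\eta\le1$. We proceed in four steps.

\textbf{Step 1.} We define the marginals. Let $\theta$ be the $1$-periodic piecewise affine function which interpolates the values $0,1,-1,0$ at $0,\frac14,\frac34,1$. For $1\le j\le K$ set
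\[
\theta_j(z)=\theta(2^jz)\1_{[0,1]}(z)\qquad\text{and}\qquad w_j=2\operatorname{sign}\theta_j.
\]
On the cell $[\frac{i-1}n,\frac in]$, the function $\theta_j$ is affine with slope $s_{ij}=\pm2^{j+2}$. We have
\begin{equation}\label{eq:wj}
\int w_j=0,\qquad\int w_j\theta_l=\1_{\{j=l\}},\qquad\Big|\int_x^yw_j\Big|\le2^{-j}\quad\text{for all }x,y.
\end{equation}
For $j\ne l$, the second identity is seen by translating modulo $1$ by half of the longer period, which changes the sign of exactly one factor.

For $a\in\R^n$, let $D_a$ be the continuous function which vanishes outside $(-1,2)$, equals $2$ at $0$, has slope $a_i$ on the $i$-th cell of $[0,1]$, and is affine on $[-1,0]$ and on $[1,2]$. For $\xi\in\R^K$ let $a(\xi)_i=\sum_js_{ij}\xi_j$. Then $D_{a(\xi)}=2+\sum_j\xi_j\theta_j$ on $[0,1]$, and
\begin{equation}\label{eq:Dint}
\int w_jD_{a(\xi)}=\xi_j,\qquad\int D_{a(\xi)}=4.
\end{equation}

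Let $A$ be the set of $a$ such that $|a-a(\xi)|_\infty\le1$ for some $\xi\in B$. For $a\in A$ we have $0\le D_a\le4$ and $|a|_\infty\le n+1$. So the second derivative $D_a''$ is a signed measure on $n^{-1}\Z\cap[-1,2]$ whose atoms have size at most $3n$. Let $\mu$ be uniform on these $3n+1$ points and set
\[
\nu_a=\mu+\eta D_a''.
\]
Since $3n\eta\le1/(4n)$, this is a probability measure. For every $C^1$ function $\psi$ with locally Lipschitz derivative,
\begin{equation}\label{eq:ibp}
\nu_a(\psi)-\mu(\psi)=\eta\int\psi''D_a,
\end{equation}
and in particular $\mu\le_{cx}\nu_a$. Changing one coordinate of $a$ by $\frac12$ changes $D_a'$ by $\frac12$ on one cell and by $\frac1{2n}$ on $[1,2]$. It therefore moves $\nu_a$ by exactly $\eta/n=\eps$ in $\W_1$.

Let $\omega$ be the maximum of $\W_1(\M(\mu,\nu_k),\M(\mu,\nu_{k'}))$ over the finitely many pairs of nearest neighbours $k,k'$ of the lattice $(\frac12\Z)^n$ which lie in $A$. It is enough to prove that $\omega\ge K\eps/6144$.

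\textbf{Step 2.} We smooth the selection. Let $\beta$ be the quadratic B-spline, that is the threefold convolution of $\1_{[-1/2,1/2]}$. It is nonnegative, of class $C^1$, and vanishes outside $(-\frac32,\frac32)$. For every real sequence $(p_l)_{l\in\Z}$,
\[
\sum_l\beta(t-l)=1,\qquad\sum_ll\,\beta(t-l)=t,\qquad\frac d{dt}\sum_l\beta(t-l)p_l=\sum_l\big(1-|t-l-\tfrac12|\big)^+(p_{l+1}-p_l).
\]
For $a$ at $|\cdot|_\infty$-distance less than $\frac14$ from $a(B)$, define
\[
\bar M_a=\sum_{k\in(\frac12\Z)^n}\ \prod_{i=1}^n\beta\big(2(a_i-k_i)\big)\,\M(\mu,\nu_k).
\]
Only points $k\in A$ contribute. Since $a\mapsto\nu_a$ is affine, $\bar M_a\in\PM(\mu,\nu_a)$. For any Lipschitz function $\gamma$ on $\R^2$, the map $a\mapsto\bar M_a(\gamma)$ is $C^1$. Each of its partial derivatives is twice a convex combination of differences between lattice neighbours in $A$. Hence
\begin{equation}\label{eq:partial}
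|\partial_{a_i}\bar M_a(\gamma)|\le2\operatorname{Lip}(\gamma)\,\omega.
\end{equation}

\textbf{Step 3.} We recover $\xi$ approximately from the short jumps. Let $\psi_j''=w_j$ and
\[
b_j(x,y)=\psi_j(y)-\psi_j(x)-\psi_j'(x)(y-x).
\]
By \eqref{eq:wj}, $|b_j(x,y)|\le2^{-j}|y-x|$. Both partial derivatives of $b_j$ are bounded by $2|y-x|$ almost everywhere. For $\xi\in B$, the martingale property, \eqref{eq:ibp} and \eqref{eq:Dint} give
\begin{equation}\label{eq:moments}
\bar M_{a(\xi)}(b_j)=\eta\,\xi_j\qquad\text{and}\qquad\int(y-x)^2\,\bar M_{a(\xi)}(dx,dy)=8\eta.
\end{equation}
Now set
\[
c_j(x,y)=\min\big\{1,(2-2^{j-5}|y-x|)^+\big\}\,b_j(x,y)\qquad\text{and}\qquad h_j(\xi)=\eta^{-1}\bar M_{a(\xi)}(c_j).
\]
Since $c_j=b_j$ when $2^j|y-x|\le32$, we have
\[
\sum_{j=1}^K|b_j-c_j|(x,y)\le|y-x|\sum_{j:\ 2^{-j}<|y-x|/32}2^{-j}\le\frac{(y-x)^2}{16}.
\]
With \eqref{eq:moments}, this yields $|h(\xi)-\xi|_1\le1/2$ on $B$. By Lemma \ref{lem:div}, there is $\xi^*\in B$ such that $\operatorname{div}h(\xi^*)\ge K/2$.

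\textbf{Step 4.} We bound the divergence from above. By the chain rule,
\[
\operatorname{div}h(\xi^*)=\frac1\eta\sum_{i=1}^n\partial_{a_i}\bar M_a(\gamma_i)\Big|_{a=a(\xi^*)},\qquad\text{where }\gamma_i=\sum_{j=1}^Ks_{ij}c_j.
\]
Both partial derivatives of $c_j$ are bounded almost everywhere by $3|y-x|\1_{\{2^j|y-x|\le64\}}$. Those of $\gamma_i$ are therefore bounded by
\[
12\sum_{j:\ 2^j|y-x|\le64}2^j|y-x|\le12\cdot128=1536.
\]
Thus $\operatorname{Lip}(\gamma_i)\le1536$, a bound which does not depend on $K$. By \eqref{eq:partial},
\[
\frac K2\le\frac n\eta\cdot3072\,\omega=3072\,\frac\omega\eps.
\]
So $\omega\ge K\eps/6144\ge\eps\log(1/\eps)/30000$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nowhere}]
Suppose that $\M$ is $L$-Lipschitz on a nonempty open set. By Step 3 of the proof of Theorem \ref{thm:upper}, this set contains a finitely supported pair $(\mu_0,\nu_0)$. After a translation, we may assume that this pair is carried by $(-\infty,-4]$. For small $t>0$, the open set contains $((1-t)\mu_0+t\mu,(1-t)\nu_0+t\nu)$ for all $(\mu,\nu)\in\C([-1,2])$.

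Under any martingale coupling of such a pair, the nonnegative function $(y+2)^+-(x+2)^+-\1_{\{x>-2\}}(y-x)$ has integral zero, so no mass crosses $-2$. The selected coupling thus has the form $(1-t)M_0+tM$ with $M\in\PM(\mu,\nu)$ and $M_0$ carried by $(-\infty,-4]^2$. Up to an additive constant, a $1$-Lipschitz function on $[-1,2]^2$ is bounded by $3$, and it stays $1$-Lipschitz when extended by $0$ on $(-\infty,-4]^2$. Hence $(\mu,\nu)\mapsto M$ is $L$-Lipschitz on $\C([-1,2])$, which contradicts Theorem \ref{thm:lower}.
\end{proof}

\section{The inverse transform martingale coupling and its family}\label{sec:family}

\subsection{A square root loss}

Let $f=F_\mu^{-1}$ and $g=F_\nu^{-1}$. An element of the family of \cite{JoMa20,JoMa21} is obtained by matching the measures $(f-g)^+(u)\,du$ and $(f-g)^-(v)\,dv$ in such a way that $u<v$. When $u$ is matched with $v$, each of $f(u)$ and $f(v)$ is sent to $\{g(u),g(v)\}$ with the weights which preserve its mean. The inverse transform martingale coupling $M^{IT}$ uses the increasing matching. It is far from achieving \eqref{eq:main}.

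\begin{example}
For $N\ge4$, let $\mu=\frac1N\sum_{k=1}^N\delta_k$ and $\nu=\frac1{2N}\sum_{k=1}^N(\delta_{k-1/4}+\delta_{k+1/4})$. Let $\nu'$ be obtained from $\nu$ by moving the two extreme atoms outwards by $\frac14$, so that $\W_1(\nu,\nu')=\frac1{4N}$.

The only martingale coupling of $(\mu,\nu)$ sends $k$ to $k\pm\frac14$, and the integral of $|y-x|$ under it is $\frac14$. For $(\mu,\nu')$ and $2\le k\le N-2$, the increasing matching pairs the quantiles of the atom $k-\frac14$ with those of the atom $k+\frac54$. On these quantiles, whose total mass is $\frac{N-3}N$, the conditional mean of $|y-x|$ is $\frac56\cdot\frac14+\frac16\cdot\frac54=\frac5{12}$. Elsewhere it is at least $\frac14$.

Dividing all positions by $N$, we obtain two pairs in $\C([0,2])$ at distance $\eps=1/(4N^2)$ whose inverse transform martingale couplings are at $\W_1$-distance at least $(N-3)/(6N^2)\sim\sqrt\eps/3$. As the first pair has only one martingale coupling, this also shows that \eqref{eq:cor} cannot extend to the Hausdorff distance between the sets $\PM(\mu,\nu)$ and $\PM(\mu',\nu')$.
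\end{example}

\subsection{A martingale Wasserstein inequality for two pairs}

If the matchings may depend on both pairs, the same family gives a linear bound. For $\mu'=\nu'=\mu$ we recover \eqref{eq:MWI}, up to the constant.

\begin{proposition}\label{prop:two}
For all $(\mu,\nu),(\mu',\nu')\in\C$, there exist $M\in\PM(\mu,\nu)$ and $M'\in\PM(\mu',\nu')$ such that
\[
\W_1(M,M')\le12\big(\W_1(\mu,\mu')+\W_1(\nu,\nu')\big).
\]
\end{proposition}

\begin{remark}
Let $c$ be a $1$-Lipschitz payoff. By Proposition \ref{prop:two}, the function
\[
(\mu,\nu)\mapsto\sup_{(\mu',\nu')\in\C}\Big(\min_{M'\in\PM(\mu',\nu')}M'(c)-12\W_1(\mu,\mu')-12\W_1(\nu,\nu')\Big)
\]
lies between the minimum and the maximum of $M(c)$ over $\PM(\mu,\nu)$, and it is $12$-Lipschitz. So each payoff, taken alone, has an arbitrage-free price which is Lipschitz in the marginals. Theorem \ref{thm:lower} says that one model cannot provide such prices for all payoffs with a common constant.
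\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Averaging the four quantile functions over $n$ equal cells preserves the convex order and does not increase the distance $\eps$ between the pairs. As $n\to\infty$ the averaged marginals converge in $\W_1$. Their martingale couplings are then relatively compact in $\W_1$, and the limit points are martingale couplings. We may thus assume that $\mu=\frac1n\sum_i\delta_{x_i}$ and $\nu=\frac1n\sum_i\delta_{y_i}$ with $(x_i)$ and $(y_i)$ nondecreasing, and likewise for $\mu'$ and $\nu'$. Set $d_i=|x_i-x_i'|+|y_i-y_i'|$, so that $\sum_id_i=n\eps$.

\textbf{Step 1.} We choose the matchings. Let $\Phi\ge0$ be a function on $\{0,\dots,n\}$ which vanishes at $0$ and $n$, with total variation $\TV(\Phi)$. A \emph{decomposition} of $\Phi$ is a nonnegative array $(Q_{ij})_{1\le i<j\le n}$ such that $\Phi(k)=\sum_{i\le k<j}Q_{ij}$ for all $k$. One example is $Q_{k,k+1}=\Phi(k)$, the other entries being zero. For any decomposition,
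\[
\Phi(j)-\Phi(j-1)=\sum_kQ_{jk}-\sum_iQ_{ij}.
\]
We call $Q$ \emph{reduced} if, for each $j$, one of these two sums vanishes. In that case its $\ell^1$-norm is $|Q|=\frac12\TV(\Phi)$.

If $Q_{ij}$ and $Q_{jk}$ are both positive, we can subtract their minimum $t$ from each and add it to $Q_{ik}$. This gives another decomposition, lowers $|Q|$ by $t$ and moves $Q$ by $3t$. Doing so for $j=2,\dots,n-1$ in turn, we reach in finitely many operations a reduced decomposition within distance $3(|Q|-\frac12\TV(\Phi))$ of $Q$.

Let $\Psi(k)=\sum_{i\le k}(x_i-y_i)$, and define $\Psi'$ similarly from the second pair. By (4), both are nonnegative and vanish at $n$. Let $Q^0$, $Q^1$ and $Q^2$ be reduced decompositions of $\Psi\wedge\Psi'$, $(\Psi-\Psi')^+$ and $(\Psi'-\Psi)^+$. Then
\[
|Q^1|+|Q^2|=\tfrac12\TV(\Psi-\Psi')\le\tfrac12n\eps.
\]
The array $Q^0+Q^1$ decomposes $\Psi$, and $|Q^0|\le\frac12\TV(\Psi)+|Q^1|$. Reducing it gives a reduced decomposition $Q$ of $\Psi$ with $|Q-Q^0|\le7|Q^1|$. We obtain $Q'$ for $\Psi'$ in the same way, and
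\begin{equation}\label{eq:QQ}
|Q-Q'|\le\tfrac72n\eps.
\end{equation}

\textbf{Step 2.} We compare the associated couplings. Since $Q$ is reduced, $\sum_jQ_{ij}=(x_i-y_i)^+$ and $\sum_iQ_{ij}=(y_j-x_j)^+$. So $Q_{ij}>0$ implies $y_i<x_i\le x_j<y_j$. For such indices put $p_{ij}=Q_{ij}/(y_j-y_i)$, and put $p_{ij}=0$ otherwise. The sum of the $p_{ij}$ involving any given index is at most $1$. Hence
\[
M=\frac1n\sum_i\delta_{(x_i,y_i)}+\frac1n\sum_{i<j}p_{ij}\big(\delta_{(x_i,y_j)}-\delta_{(x_i,y_i)}+\delta_{(x_j,y_i)}-\delta_{(x_j,y_j)}\big)
\]
is a probability measure with marginals $\mu$ and $\nu$. The mass attached to the index $i$ has mean $y_i+\sum_jQ_{ij}-\sum_lQ_{li}=x_i$, so $M\in\PM(\mu,\nu)$. We define $M'$ from $Q'$ likewise.

For a $1$-Lipschitz function $c$, we have $nM(c)=\sum_ic(x_i,y_i)+\sum_{i<j}Q_{ij}W_{ij}$, where for $Q_{ij}>0$
\[
W_{ij}=\frac{c(x_i,y_j)-c(x_i,y_i)+c(x_j,y_i)-c(x_j,y_j)}{y_j-y_i}\in[-2,2].
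\]
Suppose that $Q_{ij}$ and $Q'_{ij}$ are both positive. The numerators of $W_{ij}$ and $W'_{ij}$ differ by at most $2(d_i+d_j)$, and the denominators by at most $d_i+d_j$. So $|W_{ij}-W'_{ij}|\le4(d_i+d_j)/(y_j-y_i)$. With \eqref{eq:QQ},
\[
n|M(c)-M'(c)|\le\sum_id_i+4\sum_{i<j}p_{ij}(d_i+d_j)+2|Q-Q'|\le(1+4+7)\,n\eps.\qedhere
\]
\end{proof}

\section{Several marginals and higher dimension}\label{sec:several}

Let $\mu_0\le_{cx}\dots\le_{cx}\mu_N$ belong to $\mathcal P_1(\R)$, and let $P_k(x)$ be the disintegration of $M^{sun}(\mu_{k-1},\mu_k)$. From independent uniform variables $V_0,\dots,V_N$, define
\[
X_0=F_{\mu_0}^{-1}(V_0)\qquad\text{and}\qquad X_k=F^{-1}_{P_k(X_{k-1})}(V_k).
\]
This is a Markov martingale with marginals $(\mu_k)$. Let $X'$ be built from the same variables and from another sequence $\mu'_0\le_{cx}\dots\le_{cx}\mu'_N$. The law of $(X,X')$ is a bicausal coupling. So the adapted Wasserstein distance between the laws of $X$ and $X'$ is at most $\sum_{k=0}^N\E|X_k-X'_k|$.

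\begin{proposition}\label{prop:multi}
Let $R>0$ and $\eps_l=\W_1(\mu_{l-1},\mu'_{l-1})+\W_1(\mu_l,\mu'_l)$. For $0\le k\le N$,
\[
\E|X_k-X'_k|\le\W_1(\mu_0,\mu'_0)+\sum_{l=1}^k\Big[\Big(10+2\log^+\frac R{\eps_l}\Big)\eps_l+\tau_R(\mu_l)+\tau_R(\mu'_l)\Big],
\]
where the first term in the bracket is read as $0$ when $\eps_l=0$.
\end{proposition}

\begin{proof}
The case $k=0$ is clear. Let $k\ge1$. Integrating \eqref{eq:isometry} in $u$ shows that $P'_k$ is $1$-Lipschitz for $\W_1$ on a set of full $\mu'_{k-1}$-measure. This is Kellerer's Lipschitz kernel property \cite{Ke72}, which was observed for the sunset coupling in \cite{BeJu21}. On an extension of the probability space, let $Z$ have law $\mu'_{k-1}$ and be comonotone with $X_{k-1}$. Then
\begin{align*}
\E|X_k-X'_k|&=\E\,\W_1\big(P_k(X_{k-1}),P'_k(X'_{k-1})\big)\\
&\le\E\big[\W_1\big(P_k(X_{k-1}),P'_k(Z)\big)+|X_{k-1}-Z|\big]+\E|X_{k-1}-X'_{k-1}|.
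\end{align*}
The first expectation on the last line is the quantity that we bounded by the right-hand side of \eqref{eq:cor} in the proof of Corollary \ref{cor:upper}. We conclude by induction.
\end{proof}

For fixed $N\ge1$ and marginals on a compact interval, the optimal modulus in adapted Wasserstein distance is therefore again of order $\eps\log(1/\eps)$. The lower bound is Theorem \ref{thm:lower} with $\mu_1=\dots=\mu_N$. We do not claim that the dependence on $N$ is optimal.

\begin{remark}
In dimension $d\ge2$ no selection is even continuous, as the construction of Br\"uckerhoff and Juillet \cite{BrJu22} shows. Take a finitely supported pair $(\mu,\nu)$ on $\R$ with two different martingale couplings. For $t>0$, push each of them forward by $(x,y)\mapsto((x,0),(y,t(y-x)))$. The linear form $z\mapsto z_1-z_2/t$ has law $\mu$ under both resulting marginals, so it is preserved by every martingale coupling between them. That coupling is therefore unique. As $t\to0$, the two pairs of marginals have the same limit, whereas their couplings have different limits.
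\end{remark}

\begin{thebibliography}{99}
\bibitem{BBBE20} J. Backhoff-Veraguas, D. Bartl, M. Beiglb\"ock and M. Eder. Adapted Wasserstein distances and stability in mathematical finance. \emph{Finance Stoch.} 24, 2020.
\bibitem{BaPa22} J. Backhoff-Veraguas and G. Pammer. Stability of martingale optimal transport and weak optimal transport. \emph{Ann. Appl. Probab.} 32, 2022.
\bibitem{BHP26} M. Beiglb\"ock, M. Hasenbichler and G. Pammer. Bass martingales need not stretch. arXiv:2611.06758, 2026.
\bibitem{BeHePe13} M. Beiglb\"ock, P. Henry-Labord\`ere and F. Penkner. Model-independent bounds for option prices: a mass transport approach. \emph{Finance Stoch.} 17, 2013.
\bibitem{BJMP22} M. Beiglb\"ock, B. Jourdain, W. Margheriti and G. Pammer. Approximation of martingale couplings on the line in the adapted weak topology. \emph{Probab. Theory Related Fields} 183, 2022.
\bibitem{BeJu16} M. Beiglb\"ock and N. Juillet. On a problem of optimal transport under marginal martingale constraints. \emph{Ann. Probab.} 44, 2016.
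\bibitem{BeJu21} M. Beiglb\"ock and N. Juillet. Shadow couplings. \emph{Trans. Amer. Math. Soc.} 374, 2021.
\bibitem{BrJu22} M. Br\"uckerhoff and N. Juillet. Instability of martingale optimal transport in dimension $d\ge2$. \emph{Electron. Commun. Probab.} 27, 2022.
\bibitem{GuOb19} G. Guo and J. Ob\l\'oj. Computational methods for martingale optimal transport problems. \emph{Ann. Appl. Probab.} 29, 2019.
\bibitem{HeTo16} P. Henry-Labord\`ere and N. Touzi. An explicit martingale version of the one-dimensional Brenier theorem. \emph{Finance Stoch.} 20, 2016.
\bibitem{JoMa20} B. Jourdain and W. Margheriti. A new family of one dimensional martingale couplings. \emph{Electron. J. Probab.} 25, 2020.
\bibitem{JoMa21} B. Jourdain and W. Margheriti. One dimensional martingale rearrangement couplings. arXiv:2101.12651, 2021.
\bibitem{JoMa22} B. Jourdain and W. Margheriti. Martingale Wasserstein inequality for probability measures in the convex order. \emph{Bernoulli} 28, 2022.
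\bibitem{JoPa24} B. Jourdain and G. Pammer. An extension of martingale transport and stability in robust finance. \emph{Electron. J. Probab.} 29, 2024.
\bibitem{Ju16} N. Juillet. Stability of the shadow projection and the left-curtain coupling. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52, 2016.
\bibitem{Ke72} H. G. Kellerer. Markov-Komposition und eine Anwendung auf Martingale. \emph{Math. Ann.} 198, 1972.
\bibitem{Li64} J. Lindenstrauss. On nonlinear projections in Banach spaces. \emph{Michigan Math. J.} 11, 1964.
\bibitem{MaWi26} F. Mattesini and J. Wiesel. On the continuity of martingale optimal transport in higher dimensions. arXiv:2611.16429, 2026.
\bibitem{St65} V. Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 1965.
\bibitem{Wi23} J. Wiesel. Continuity of the martingale optimal transport problem on the real line. \emph{Ann. Appl. Probab.} 33, 2023.
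\end{thebibliography}

\end{document}
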